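\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[Secant Loci and Syzygies at the Center]{On secant loci and the values of syzygies at the center of a projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X \subset \P^r$ be a projective variety with property $N_p$, $p \geq 2$, and let $X_q \subset \P^{r-1}$ be its projection from a point $q \notin X$. A theorem of E. Park says that the secant locus $\Sigma_q(X)$ is empty or a quadric, and that it governs the cohomological and local properties of $X_q$. We give a short proof, valid in every characteristic, by evaluating the matrices of the minimal free resolution of $X$ at $q$. The proof also sharpens two of the conclusions: $X_q$ has property $N_{3,p}$ rather than only $N_{3,p-1}$, and the formula for the depth of $X_q$ needs no vanishing hypothesis.
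\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $K$, a nondegenerate variety $X \subset \P^r$ of dimension $n \leq r-2$, and a closed point $q \notin X$. Projection from $q$ is a finite morphism $\pi_q$ from $X$ onto a variety
\[
X_q \subset \P^{r-1}.
\]
The lines through $q$ that meet $X$ at least twice cut out the \textit{secant locus} $\Sigma_q(X) \subset X$. Let $s$ be its dimension, with $s=-1$ if it is empty.

Suppose that $X$ has property $N_p$ with $p \geq 2$. Park \cite[\S 3]{P} proved that a nonempty $\Sigma_q(X)$ is a quadric in a linear subspace and that $\pi_q$ is birational onto $X_q$. His main theorem \cite[Theorem 3.3]{P} then describes the higher normality, genera, syzygies, regularity, depth and singularities of $X_q$. For instance,
\begin{align*}
h^0(\P^{r-1},\cI_{X_q}(2)) &= h^0(\P^r,\cI_X(2))+s-r,\\
\depth(X_q) &= \min\{\depth(X),s+2\},
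\end{align*}
the second formula being proved there under the hypothesis
\begin{equation}\label{eq:vanishing}
H^i(X,\cO_X(j))=0 \quad \text{for $1 \leq i \leq n-1$ and $j \leq -i$.}
\end{equation}
The theorem builds on work of Vermeire \cite{V}, of Choi, Kwak and Park \cite{CKP}, and of Brodmann and Schenzel \cite{BS}. The purpose of this paper is to give a simpler proof of all of it.

The heart of the matter is the structure of the coordinate ring $A$ of $X$ as a module over the coordinate ring $S$ of $\P^{r-1}$. In \cite{P} it is obtained from the cohomology of exterior powers of a kernel bundle, through an extension of an injectivity theorem of \cite{CKP}. The closest work to ours is that of Ahn and Kwak \cite{AK}, who gave an algebraic treatment in characteristic zero which covers more general schemes and centers. They form a mapping cone of Koszul complexes, derive a long exact sequence relating the syzygies over the two polynomial rings, and study multiple loci through Green's partial elimination ideals \cite{G}; see also \cite[Theorem 3.3]{AHK}. Brodmann and Park \cite{BP} studied these projections under the weaker condition $K_2$.

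Our starting point is that the resolution we are given already contains the answer. Write the coordinate ring of $\P^r$ as $R=S[x]$. The minimal $R$-free resolution of $A$ is also an $S$-free resolution, and modulo the variables of $S$ a matrix $d$ of forms of degree $e$ becomes
\[
x^e \cdot d(q),
\]
a power of $x$ times a matrix of scalars. The groups $\Tor_i^S(A,K)$ can be read off from this by linear algebra. This proves {\bf Theorem 3.1} with no kernel bundles, mapping cones or elimination theory. The main theorem, {\bf Theorem 3.3}, then follows from one short exact sequence and a small lemma on hyperplane sections. That lemma treats regularity and depth together. It takes the place of the case-by-case cohomology computation in \cite{P} and of the appeal there to the characterization of varieties of minimal degree. Beyond basic commutative algebra, we use only the standard facts listed in $\S~2$.

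Two conclusions come out stronger. The hypothesis \eqref{eq:vanishing} is not needed. Also $X_q$ has property $N_{3,p}$; this is mentioned in the introduction of \cite{P}, but the theorem there states and proves $N_{3,p-1}$.

\begin{remark}
The plan of deducing everything from the sequence \eqref{eq:modules} is Park's, and so are the short arguments for the numerical formulae and for parts (7) and (8) of Theorem 3.3. For the latter he acknowledges advice from Brodmann. Theorem 3.1.(1) for $i<p$ is in both \cite{P} and \cite{AK}, and the ideal $J$ below is the first partial elimination ideal of $X$. Evaluation of linear syzygies at a point is a familiar device for inner projections; see for example \cite[\S 4]{BSSV}. Lemma 3.4 is a form of the usual argument that a $2$-regular variety is arithmetically Cohen-Macaulay (cf. \cite{EG}).
\end{remark}

\section{Preliminaries}

Varieties are reduced and irreducible. In this section $Y \subsetneq \P^m$ is a variety of positive dimension, $P$ is the coordinate ring of $\P^m$, and $S_Y=P/I_Y$. We write $H^i(M)$ for the local cohomology of a graded module $M$ with respect to the irrelevant ideal. A reference for (2.2) and (2.3) is \cite[Chapters 2 and 4, Appendix 1]{E}.

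\medskip
$(2.1)$ $Y$ is \textit{$j$-normal} if $(S_Y)_j \to H^0(Y,\cO_Y(j))$ is onto. It is \textit{linearly normal} if this holds for $j=1$, and \textit{projectively normal} if it holds for all $j$. \textit{Property $N_{d,p}$} means that $\Tor_i^P(S_Y,K)_{i+j}=0$ for $1 \leq i \leq p$ and $j \geq d$. \textit{Property $N_p$} is $N_{2,p}$ together with projective normality.

\medskip
$(2.2)$ We have $H^0(S_Y)=0$, and $H^1(S_Y)_j$ is the cokernel of the map in (2.1). This cokernel is zero for $j \leq 0$, because $Y$ is a variety of positive dimension. The arithmetic depth and the Castelnuovo-Mumford regularity are
\begin{align*}
\depth(Y)&=\min\{\, i \mid H^i(S_Y) \neq 0 \,\},\\
\Reg(Y)&=1+\max\{\, i+j \mid H^i(S_Y)_j \neq 0 \,\}.
\end{align*}
The modules $H^i(S_Y)$ may be computed over any graded polynomial subring of $P$ over which $S_Y$ is finite.

\medskip
$(2.3)$ Let $\Lambda \subset \P^m$ be a linear subspace of dimension $s \geq -1$, where $S_\emptyset=K$, and let $C=S_\Lambda(-1)$. By the Koszul resolution, $\Tor_i^P(C,K)$ is concentrated in degree $i+1$. Since $S_\Lambda$ is a polynomial ring in $s+1$ variables, $H^i(C)=0$ for $i \neq s+1$, and the largest degree in which $H^{s+1}(C)$ is nonzero is $-s$. In particular $H^i(C)_j=0$ whenever $i+j \geq 2$.

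\medskip
$(2.4)$ Let $n=\dim Y$, and write the Hilbert polynomial of $Y$ as $\sum_{i=0}^n \chi_i(Y)\binom{k+i-1}{i}$. Then $\deg Y=\chi_n(Y)$. The \textit{$\Delta$-genus} and the \textit{sectional genus} of $(Y,\cO_Y(1))$ are
\[
\Delta(Y)=n+\deg Y-h^0(Y,\cO_Y(1)), \qquad g(Y)=1-\chi_{n-1}(Y).
\]

\medskip
$(2.5)$ For a closed point $q \notin Y$, the fibers of $\pi_q$ are the intersections of $Y$ with the lines through $q$. The locus in $\P^{m-1}$ over which the fiber has length at least $2$, with its reduced structure, is denoted by $\Sing(\pi_q)$. The secant locus $\Sigma_q(Y)$ is its scheme-theoretic preimage in $Y$.

\medskip
$(2.6)$ $\Nor(Y)$, $\CM(Y)$ and $S_2(Y)$ are the sets of points whose local rings are normal, are Cohen-Macaulay, and satisfy Serre's condition $S_2$, respectively. A point $\eta$ with local ring $(\cO,\mathfrak m)$ and residue field $K(\eta)$ is a \textit{Goto point} if $\dim \cO>1$, $H^1_{\mathfrak m}(\cO) \cong K(\eta)$, and $H^i_{\mathfrak m}(\cO)=0$ for $i \neq 1,\dim \cO$.

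\medskip
$(2.7)$ Bertini's theorem, in any characteristic: if $\dim Y \geq 2$, then the scheme-theoretic intersection of $Y$ with a general hyperplane is a variety \cite[Th\'eor\`eme 6.3, Corollaire 6.11]{J}.

\section{The Main Theorem}

From now on $X \subset \P^r$ is a nondegenerate variety of dimension $n$ and codimension at least $2$ with property $N_p$, $p \geq 2$, and $q \notin X$ is a closed point. Choose coordinates $x,x_1,\ldots,x_r$ with $q=(1,0,\ldots,0)$, and put
\[
S=K[x_1,\ldots,x_r], \qquad R=S[x], \qquad A=R/I_X, \qquad B=S/(I_X \cap S).
\]
Thus $B \subset A$ is the coordinate ring of $X_q$, and $A=\bigoplus_{j \in \Z}H^0(X,\cO_X(j))$. Since $I_X$ is generated by quadrics and $q \notin X$, we can fix a quadric $f \in I_X$ with $f(q)=1$. It is monic in $x$, so $A=B+Bx$.

\begin{theorem}\label{thm:structure}
$(1)$ The space $T_i=\Tor_i^S(A,K)$ is concentrated in degree $i+1$ for $1 \leq i<p$, and in degrees $p+1$ and $p+2$ for $i=p$.\\
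$(2)$ There are a linear subspace $\Lambda \subset \P^{r-1}$, possibly empty, and exact sequences
\begin{gather}
0 \to B \to A \to S_\Lambda(-1) \to 0, \label{eq:modules}\\
0 \to \cO_{X_q} \to (\pi_q)_*\cO_X \to \cO_\Lambda(-1) \to 0. \label{eq:sheaves}
\end{gather}
\end{theorem}

The geometry of the secant locus follows at once.

\begin{corollary}\label{cor:quadric}
We have $\Sing(\pi_q)=\Lambda$, and the scheme $\Sigma_q(X)$ is the quadric $\{f=0\}$ in the linear space $\langle q,\Lambda\rangle$. In particular it is empty exactly when $\Lambda$ is. Moreover $\dim \Sigma_q(X)=\dim \Lambda \leq n-1$, and $\pi_q:X \to X_q$ is birational, being an isomorphism over $X_q \setminus \Lambda$.
\end{corollary}

\begin{proof}
The ideal of $\Lambda$ is $J=\Ann_S(A/B)$. It contains $I_X \cap S$, so $\Lambda \subset X_q$ and $B/JB=S_\Lambda$. Now $JA$ is an ideal of $A$ contained in $B$, so it lies in $\Ann_B(A/B)=JB$. Dividing the first two terms of \eqref{eq:modules} by $JA=JB$, we see that $A/JA$ is free over $S_\Lambda$ with basis $1,x$. Hence the surjection $S_\Lambda[x]/(f) \to A/JA$ is an isomorphism. In other words, $\pi_q^{-1}(\Lambda)=X \cap \langle q,\Lambda\rangle$ is the quadric $\{f=0\}$ in $\langle q,\Lambda\rangle$.

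So the fibers over $\Lambda$ have length $2$, while $\pi_q$ is an isomorphism over $X_q \setminus \Lambda$ by \eqref{eq:sheaves}. This identifies $\Sing(\pi_q)$ and $\Sigma_q(X)$. Finally, if $\Lambda=X_q$, then $X$ is a hypersurface in $\langle q,\Lambda\rangle$. This is impossible for a nondegenerate variety of codimension at least $2$.
\end{proof}

The next statement is \cite[Theorem 3.3]{P}, with parts (4) and (6) strengthened.

\begin{theorem}\label{thm:main}
Put $s=\dim \Sigma_q(X) \geq -1$.\\
$(1)$ $X_q$ is linearly normal exactly when $s \geq 0$. In that case $\Delta(X_q)=\Delta(X)+1$, and otherwise $\Delta(X_q)=\Delta(X)$.\\
$(2)$ $g(X_q)=g(X)$ if $s<n-1$, and $g(X_q)=g(X)+1$ if $s=n-1$.\\
$(3)$ $X_q$ is $j$-normal for all $j \geq 2$, and
\[
h^0(\P^{r-1},\cI_{X_q}(2))=h^0(\P^r,\cI_X(2))+s-r.
\]
$(4)$ $X_q$ has property $N_{3,p}$. In particular its ideal is generated in degrees $2$ and $3$.\\
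$(5)$ $\Reg(X_q)=\max\{3,\Reg(X)\}$.\\
$(6)$ $\depth(X_q)=\min\{\depth(X),s+2\}$.\\
$(7)$ No point of $\Sing(\pi_q)$ is a normal point of $X_q$, and
\[
\Nor(X_q)=\pi_q(\Nor(X) \setminus \Sigma_q(X))=\pi_q(\Nor(X)) \setminus \Sing(\pi_q).
\]
For normal $X$, the morphism $\pi_q$ is the normalization of $X_q$.\\
$(8)$ If $X$ is locally Cohen-Macaulay and $s<n-1$, then
\[
\CM(X_q)=S_2(X_q)=X_q \setminus \Sing(\pi_q),
\]
and the generic point of $\Sing(\pi_q)$, when this set is nonempty, is a Goto point of $X_q$.
\end{theorem}

It remains to prove the two theorems.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:structure}.} $(1)$ Let $(F_\bullet,d_\bullet)$ be the minimal free resolution of $A$ over $R$. By hypothesis $F_0=R$ and $F_i=R(-i-1)^{b_i}$ for $1 \leq i \leq p$. Since $R$ is free over $S$, the $T_i$ are the homology modules of
\[
\overline F_\bullet=F_\bullet/(x_1,\ldots,x_r)F_\bullet,
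\]
a complex of free $K[x]$-modules. A form $h \in R$ of degree $e$ reduces to $h(q)x^e$. So, if $D_i$ is the scalar matrix $d_i(q)$, then
\[
\overline d_1=x^2D_1 \qquad \text{and} \qquad \overline d_i=xD_i \quad \text{for } 2 \leq i \leq p.
\]
Since $fA=0$, multiplication by $f$ on $F_\bullet$ is homotopic to zero. As $f$ reduces to $x^2$, we get $x^2T_i=0$ for all $i$.

Let $1 \leq i \leq p$. The module of cycles in $\overline F_i$ is $\ker D_i \otimes_K K[x]$, which is generated in degree $i+1$. Hence $T_i$ lies in degrees $i+1$ and $i+2$. If $i<p$, the module of boundaries is $\im D_{i+1} \otimes_K xK[x]$. For $v \in \ker D_i$ we know that $x^2v$ is a boundary, so $v \in \im D_{i+1}$, and then $xv$ is already a boundary. Hence $T_i$ lies in degree $i+1$.

\smallskip
\noindent $(2)$ We have $T_0=K[x]/(x^2)$, and $T_1$ lies in degree $2$ because $p \geq 2$. So the $S$-module $A$, with its generators $1$ and $x$, has a presentation
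\[
S(-2)^b \to S \oplus S(-1) \to A \to 0.
\]
The image of the summand $S$ is $B$. Thus $A/B$ is the cokernel of a map $S(-2)^b \to S(-1)$, that is, of a row of linear forms. Taking for $\Lambda$ their common zero locus gives \eqref{eq:modules}, whose sheafification is \eqref{eq:sheaves}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}.} By Corollary \ref{cor:quadric}, $\Lambda=\Sing(\pi_q)$ has dimension $s \leq n-1$. Put $C=S_\Lambda(-1)$. From \eqref{eq:modules} we get the long exact sequence
\begin{equation}\label{eq:long}
\cdots \to H^{i-1}(C) \to H^i(B) \to H^i(A) \to H^i(C) \to \cdots .
\end{equation}

\smallskip
\noindent $(1)$ and $(3)$. Since $H^0(A)=H^1(A)=0$, we have $H^1(B) \cong H^0(C)$. This is $K(-1)$ if $s=-1$ and zero otherwise, which proves the assertions on normality. Accordingly $h^0(\cO_{X_q}(1))$ is $r+1$ if $s=-1$ and $r$ otherwise. As $h^0(\cO_X(1))=r+1$, and $\deg X_q=\deg X$ by birationality, the formula for $\Delta(X_q)$ follows. Finally,
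\begin{align*}
h^0(\cI_X(2))-h^0(\cI_{X_q}(2))&=(\dim R_2-\dim S_2)-\dim C_2\\
&=(r+1)-(s+1).
\end{align*}

\smallskip
\noindent $(2)$ The Hilbert polynomial of $C$ is $\binom{k+s-1}{s}$ if $s \geq 0$, and zero if $s=-1$. So for $0 \leq i \leq n$, the difference $\chi_i(X)-\chi_i(X_q)$ is $1$ if $i=s$ and $0$ otherwise. Take $i=n-1$.

\smallskip
\noindent $(4)$ For $1 \leq i \leq p$, both ends of the exact sequence
\[
\Tor_{i+1}^S(C,K) \to \Tor_i^S(B,K) \to T_i
\]
vanish in degrees at least $i+3$, by (2.3) and Theorem \ref{thm:structure}.(1). So does the middle term.

\smallskip
\noindent $(5)$ and $(6)$. By \eqref{eq:long} and (2.3), the map $H^i(B)_j \to H^i(A)_j$ is
\begin{enumerate}
\item[$(a)$] injective if $i \leq s+1$;
\item[$(b)$] surjective if $i+j \geq 2$, and bijective if $i+j \geq 3$.
\end{enumerate}
Put $t=\depth(X)$ and $u=\min\{t,s+2\}$. By $(a)$, $H^i(B)=0$ for $i<u$. By $(b)$, $\max\{3,\Reg(X_q)\}=\max\{3,\Reg(X)\}$. Both formulae will therefore follow if we show that
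\[
H^u(B)_j \neq 0 \quad \text{for some } j \geq 2-u.
\]
If $t \geq s+2$, then $H^{s+1}(A)=0$, so the nonzero space $H^{s+1}(C)_{-s}$ embeds in $H^{s+2}(B)_{-s}$, as required. If $t \leq s+1$, then $u=t \leq n$, and Lemma \ref{lem:section} below gives $j \geq 2-t$ with $H^t(A)_j \neq 0$. Then $H^t(B)_j \neq 0$ by $(b)$.

\smallskip
\noindent $(7)$ Let $y \in \Lambda$. Since $\pi_q$ is finite and birational, $((\pi_q)_*\cO_X)_y$ is a finite extension of $\cO_{X_q,y}$ inside its field of fractions. The extension is proper by \eqref{eq:sheaves}, so $\cO_{X_q,y}$ is not normal. The description of $\Nor(X_q)$ follows because $\Sigma_q(X)=\pi_q^{-1}(\Lambda)$ and $\pi_q$ is an isomorphism over $X_q \setminus \Lambda$. A finite birational morphism from a normal variety is the normalization.

\smallskip
\noindent $(8)$ The points of $X_q \setminus \Lambda \cong X \setminus \Sigma_q(X)$ are Cohen-Macaulay, hence $S_2$. Suppose that $\Lambda \neq \emptyset$, let $\eta$ be its generic point, and let $(\cO,\mathfrak m)$ be the local ring of $X_q$ at $\eta$. It has dimension $n-s \geq 2$, and \eqref{eq:sheaves} gives
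\[
0 \to \cO \to N \to K(\eta) \to 0, \qquad N=((\pi_q)_*\cO_X)_\eta .
\]
The localizations of the finite $\cO$-algebra $N$ at its maximal ideals are the local rings of $X$ at the points over $\eta$. These are Cohen-Macaulay of dimension $n-s$, so $H^i_{\mathfrak m}(N)=0$ for $i \neq n-s$. Hence $H^1_{\mathfrak m}(\cO) \cong K(\eta)$ and $H^i_{\mathfrak m}(\cO)=0$ for $i \neq 1,n-s$. Thus $\eta$ is a Goto point. In particular $\cO$ has depth $1$ and fails $S_2$. For every $y \in \Lambda$ the ring $\cO$ is a localization of $\cO_{X_q,y}$, so $y$ is neither an $S_2$-point nor a Cohen-Macaulay point. \qed

\begin{lemma}\label{lem:section}
Let $Y \subset \P^m$ be a variety with $t=\depth(Y) \leq \dim Y$. Then $H^t(S_Y)_j \neq 0$ for some $j \geq 2-t$.
\end{lemma}

\begin{proof}
We use induction on $t$. For $t=1$, the nonzero module $H^1(S_Y)$ lies in positive degrees by (2.2). Let $t \geq 2$ and let $h$ be a general linear form. By (2.7), $Y'=Y \cap \{h=0\}$ is a variety. The ring $S_Y/hS_Y$ has depth $t-1 \geq 1$, so it equals $S_{Y'}$. Since $H^{t-1}(S_Y)=0$, the sequence $0 \to S_Y(-1) \to S_Y \to S_{Y'} \to 0$ gives injections
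\[
H^{t-1}(S_{Y'})_{j+1} \hookrightarrow H^t(S_Y)_j .
\]
By induction the left side is nonzero for some $j$ with $j+1 \geq 3-t$.
\end{proof}

We close with an example and a remark which show where the hypotheses enter.

\begin{ex}
Let $X$ be a nondegenerate variety which is a complete intersection of two quadrics, so that it has property $N_1$ but not $N_2$ (cf. \cite[Example 3]{P}). We may write $I_X=(f,\ell x+c)$ with $\ell \in S_1$ and $c \in S_2$. Here $c \notin (\ell)$, since a quadric containing $X$ is irreducible. The only syzygy is quadratic, so $\overline d_2=x^2D_2$ and $T_1$ is nonzero in degree $3$. Correspondingly $A/B \cong (S/(\ell,c))(-1)$, and the ideal $(\ell,c)$ is not generated by linear forms.
\end{ex}

\begin{remark}
In the proof of Theorem \ref{thm:main}, projective normality was used only for (1) and (3). Apart from (4), the hypothesis on syzygies was used only to find $f$ and to place $T_1$ in degree $2$. For this, condition $K_2$ is enough: $I_X$ is generated by quadrics whose Koszul relations are generated by linear relations (cf. \cite{V}, \cite{BP}). Indeed, the values at $q$ of the Koszul relations span the kernel of the nonzero row $D_1$. Hence so do the values of the linear relations, and $xv$ is again a boundary for every $v \in \ker D_1$. Thus Theorem \ref{thm:structure}.(2), Corollary \ref{cor:quadric} and parts (2) and (5)--(8) of Theorem \ref{thm:main} hold with $K_2$ in place of $N_p$.
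\end{remark}

\end{document}
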